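\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\sref}[1]{\textsection\ref{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bracket}[1]{\left\langle #1 \right\rangle}
\newcommand{\cx}[1]{[\![ #1 ]\!]}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\cs}{\mathbin{\sharp}}

\title{Khovanov homology does not bound the genus of a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

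\begin{abstract}
  We construct prime knots $K_0,K_1,K_2,\dots$ that have the same Jones
  polynomial and the same even and odd Khovanov homology over $\Z$,
  although their Seifert genus tends to infinity. All of them are closed
  $6$-braids. The knot $K_0$ has Alexander polynomial $1$, whereas the
  Alexander polynomial of $K_n$ has span $2n+4$ for $n\ge1$. Even the
  topological concordance genus is unbounded in this family, and the
  family generates a subgroup of infinite rank in the concordance group.

  Eisermann and Lamm gave
  the crossings on the axis of a symmetric union a variable of their own.
  Similarly, we attach variables $s_1,s_2$ to two twist regions of a ribbon M\"obius
  band. The Jones polynomial then depends only on the product $s_1s_2$,
  while the Alexander polynomial also depends on the sum $s_1+s_2$.
\end{abstract}

\maketitle


\section{Introduction and outline of results} \label{sec:Introduction}

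In the braid group on six strands consider the element
\begin{equation} \label{eq:omega}
  \omega = \sigma_1^{-2} \cdot \sigma_2\sigma_1\sigma_3^{-1}\sigma_2^{-1}
  \cdot \sigma_4\sigma_3\sigma_5\sigma_4 ,
\end{equation}
and for $n\ge0$ let $K_n$ be the closure of
$\sigma_1^{n+1}\,\omega\,\sigma_1^{-n}\,\omega$. Passing from $K_n$ to
$K_{n+1}$ adds a positive crossing in one place and a negative crossing in
another. We shall see that Khovanov homology does not notice this operation,
and that repeating it drives the Seifert genus $g$ to infinity.

\begin{theorem} \label{thm:Main}
  The closed braids $K_0,K_1,K_2,\dots$ are prime knots with the following
  properties:
  \begin{enumerate}
  \item
    They have isomorphic bigraded Khovanov homology over $\Z$, reduced and
    unreduced, even and odd. In particular they have the same Jones
    polynomial.
  \item
    The Alexander polynomial of $K_n$ is
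    \[
    \Delta_n(t) = 1 + t^{-2}(t-1)^3
    \bigl(1-(-t)^{n+1}\bigr)\bigl(1-(-t)^{-n}\bigr).
    \]
  \item
    For $n\ge1$ the genus satisfies $n+2 \le g(K_n) \le n+6$.
  \item
    Every knot topologically concordant to $K_n$ has genus at least
    $\lfloor (2n+1)/3 \rfloor$. The knots $K_n$ generate a subgroup of
    infinite rank in the topological concordance group.
  \end{enumerate}
\end{theorem}

\subsection{Motivation and background} \label{sub:Background}

Knot Floer homology determines the genus \cite{OS}, and reduced Khovanov
homology is tied to it by a spectral sequence \cite{Dowlin}. Khovanov
homology detects the unknot \cite{KM} and the trefoils \cite{BS}, so at
least its smallest values do control the genus. How far does this go?

\begin{question} \label{q:Genus}
  Is the genus of a knot bounded above by some function of its Khovanov
  homology, or even of its Jones polynomial?
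\end{question}

This is the counterpart, for the genus, of the problem of estimating the
hyperbolic volume from the Jones polynomial, which was raised by Futer,
Kalfagianni and Purcell \cite{FKP}. To our knowledge both parts of Question
\ref{q:Genus} have been open. Theorem \ref{thm:Main} answers both in the
negative, and the answer remains negative if we also bound the braid index.

Two kinds of examples were available before. The first comes from mutation.
The Kinoshita--Terasaka knot and the Conway knot have genus $2$ and $3$
\cite{Gabai}, and mutation preserves the Jones polynomial and odd Khovanov
homology \cite{Bloom}. Connected sums make the difference of genera as large
as we please. The invariants change with the number of summands, however, so
this does not rule out an upper bound.

The second kind goes back to Kanenobu \cite{Kanenobu}, who obtained
infinitely many knots with the same \textsc{Homflypt} polynomial by twisting
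two bands in opposite senses. Watson \cite{Watson} proved that these knots,
and generalizations of them, have the same Khovanov homology. Greene and
Watson \cite{GW} treated odd Khovanov homology, and Lobb \cite{Lobb}
Khovanov--Rozansky homology. See \cite{HW,Wang} for the effect of twisting a
single band, and \cite{Matsushima} for recent families with a common
\textsc{Homflypt} polynomial. The infinite families of Kanenobu and Watson
arise by twisting \emph{antiparallel} strands, and this forces their genus to
be bounded (Remark \ref{rem:Antiparallel}).

We keep Kanenobu's principle of two twist regions that compensate each other.
Our task is to realize it on a knot with \emph{parallel} strands.

\begin{remark}
  For links of several components the Jones polynomial has further
  coincidences, found by Traczyk \cite{Traczyk} and by Eliahou, Kauffman and
  Thistlethwaite \cite{EKT}. These constructions do not produce knots.
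\end{remark}

\subsection{One variable for each twist region}

Eisermann and Lamm \cite{EL} refined the Jones polynomial of a symmetric
union by assigning an independent variable $s$ to the crossings on the axis.
They showed in \cite[\textsection6.2]{EL} that if cutting a twist region
yields a trivial link, then $k$ half-twists merely multiply the non-trivial
part of their polynomial by $(-s)^k$.

Our refined bracket adapts theirs to two twist regions, called \emph{sites}, and we do not
require any mirror symmetry. Let $D(p,q)$ be the diagram with $p$ half-twists
at the first site and $q$ at the second, where the value $\infty$ means that
the site is cut. We treat
\[
s_1 = (-t)^p \qquad\text{and}\qquad s_2 = (-t)^q
\]
as variables independent of $t$. The Kauffman brackets of all the diagrams
$D(p,q)$ are then encoded in a single expression
$c_0+c_1s_1+c_2s_2+c_{12}s_1s_2$.

We call the sites \emph{coupled} if cutting either of them always yields the
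trivial knot and cutting both yields the trivial two-component link. In this
case $c_1=c_2=0$ (Proposition \ref{prop:Bracket}), so that twists can be
moved from one site to the other. This conclusion lifts to homology:

\begin{theorem}[exchange of twists] \label{thm:Exchange}
  Let $D$ be a diagram with two parallel, coupled sites. Then the Khovanov
  homology of $D(p,q)$ over $\Z$, reduced or unreduced, even or odd, depends
  only on $p+q$.
\end{theorem}

In the even case we prove this for the homotopy type of the universal
Khovanov complex, which also determines the deformations of Lee and
Bar-Natan.

\subsection{The refined Alexander polynomial}

At parallel sites the Alexander polynomial can be refined by the same two
variables. Cutting a parallel site is incompatible with the orientation, so
the coupling condition need not constrain this second refinement. The braid
\eqref{eq:omega} exploits this difference:

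\begin{theorem} \label{thm:Alexander}
  The closure $B(p,q)$ of $\sigma_1^p\,\omega\,\sigma_1^q\,\omega$ has
  Alexander polynomial
  \[
  \Delta(t) \doteq \frac{1-s_1s_2}{1+t} + t^{-2}(t-1)^3(1-s_1)(1-s_2),
  \]
  where $s_1=(-t)^p$, $s_2=(-t)^q$, and $\doteq$ denotes equality up to a
  factor $\pm t^k$.
\end{theorem}

The two sites of $B$ are coupled (Proposition \ref{prop:Coupled}), and
$K_n=B(n+1,-n)$. Along this family the product $s_1s_2=-t$ is constant, while
the span of $s_1+s_2$ grows with $n$.

\subsection{Applications and examples}

\begin{example}
  We have $\Delta_0=1$, so $K_0$ is topologically slice by Freedman's theorem
  \cite{FQ}. The next two knots have
  \begin{align*}
    \Delta_1 &= -t^{-3}+2t^{-2}+t^{-1}-3+t+2t^2-t^3, \\
    \Delta_2 &= t^{-4}-3t^{-3}+2t^{-2}+3t^{-1}-5+3t+2t^2-3t^3+t^4 .
  \end{align*}
  All $K_n$ have determinant $\Delta_n(-1)=1$, in agreement with the fact
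  that the Jones polynomial determines the determinant.
\end{example}

The polynomials $\Delta_n$ are pairwise distinct. Since both the
\textsc{Homflypt} polynomial and knot Floer homology determine the Alexander
polynomial, we obtain:

\begin{corollary}
  The Khovanov homology of a knot does not determine any of the following up
  to finitely many choices: its Alexander polynomial, its \textsc{Homflypt}
  polynomial, its bigraded knot Floer homology, or its concordance class.
  This holds already for knots of braid index at most $6$. \qed
\end{corollary}

The answer to Question \ref{q:Genus} is also negative for ribbon knots, and
indeed for symmetric unions (Corollary \ref{cor:Ribbon}).

\subsection{Open questions}

\begin{question}
  Are there such families among closed braids on four or five strands?
\end{question}

\begin{question}
  Does the \textsc{Homflypt} polynomial bound the genus? Our knots do not
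  decide this, because we detect their genus by the Alexander polynomial.
\end{question}

The exteriors of all $K_n$ are Dehn fillings of one link exterior, so their
simplicial volume is bounded. The volume problem of \cite{FKP} is therefore
not settled here.

\subsection{How this article is organized}

Section \ref{sec:Diagrams} introduces sites (\sref{sub:Sites}) and proves that
those of $B$ are coupled (\sref{sub:Band}). Section \ref{sec:Bracket}
constructs the refined bracket, which suffices for the statements about the
Jones polynomial. Section \ref{sec:Khovanov} proves Theorem
\ref{thm:Exchange} and Section \ref{sec:Alexander} proves Theorem
\ref{thm:Alexander}. Section \ref{sec:Applications} deduces Theorem
\ref{thm:Main}. No step relies on machine computation.


\section{Marked diagrams and coupled sites} \label{sec:Diagrams}

\begin{notation}
  Braids are oriented upwards, and the letters of a word, read from left to
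  right, are stacked from bottom to top. In $\sigma_i$ the strand coming from
  position $i$ passes over the strand coming from position $i+1$, so that
  $\sigma_i$ is a positive crossing. On two strands we write $1$ for the
  trivial braid, $\sigma$ for the generator, and $e$ for the crossingless
  tangle $\asymp$, which consists of a cap below a cup.
\end{notation}

\subsection{Marked diagrams} \label{sub:Sites}

\begin{definition}
  A \emph{marked diagram} is a link diagram $D$ together with two disjoint
  rectangles, its \emph{sites}, each of which meets $D$ in the trivial braid
  on two strands. For $p,q\in\Z\cup\{\infty\}$ we obtain $D(p,q)$ by inserting
  $\sigma^p$ at the first site and $\sigma^q$ at the second, with the
  convention $\sigma^\infty=e$.

  The sites are \emph{parallel} if $D$ is oriented and at each site both
  strands point upwards. In this case $D(p,q)$ inherits an orientation for
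  all $p,q\in\Z$.
\end{definition}

\begin{remark} \label{rem:Antiparallel}
  Suppose that a twist region of an oriented knot diagram has antiparallel
  strands and contains at least one crossing. Adding a full twist then creates
  two crossings and two Seifert circles, so the genus of the surface given by
  Seifert's algorithm does not change. Antiparallel twisting therefore never
  leads to unbounded genus.
\end{remark}

\begin{definition}
  The sites of $D$ are \emph{coupled} if $D(\infty,q)$ and $D(p,\infty)$
  represent the trivial knot for all $p,q\in\Z$, and $D(\infty,\infty)$
  represents the trivial two-component link.
\end{definition}

This condition involves neither orientations nor framings. They are taken
care of by the following observation.

\begin{lemma} \label{lem:Saddle}
  Suppose that replacing a tangle $1$ by $e$ turns an oriented knot diagram
  $E$ into a two-component diagram $E'$. Then $E'$ has an orientation that
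  agrees with that of $E$ outside the tangle. In particular $E$ and $E'$ have
  the same numbers $n_+$ and $n_-$ of positive and negative crossings.
\end{lemma}

\begin{proof}
  Suppose that the two strands of the tangle point in the same direction.
  Since $E$ is a knot, the two outer arcs then join diagonally opposite
  corners, and $E'$ is a knot as well. Hence the strands point in opposite
  directions, and the replacement respects the orientation.
\end{proof}

\subsection{A band that pierces itself twice} \label{sub:Band}

Let $B$ be the closed braid diagram of $\omega\,\omega$, with one site on the
first two strands just below each copy of $\omega$. These sites are parallel,
and $B(p,q)$ is the closure of $\sigma_1^p\,\omega\,\sigma_1^q\,\omega$.
We write
\[
\omega=\sigma_1^{-2}\,T\,S \qquad\text{with}\qquad
T=\sigma_2\sigma_1\sigma_3^{-1}\sigma_2^{-1}, \qquad
S=\sigma_4\sigma_3\sigma_5\sigma_4 ,
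\]
and group the six positions into the pairs $\mathrm{I}=\{1,2\}$,
$\mathrm{II}=\{3,4\}$, $\mathrm{III}=\{5,6\}$. Each pair of strands is to be
thought of as the two edges of a band.
\begin{itemize}
\item
  The block $S$ exchanges II and III. The pair coming from II passes entirely
  over the pair coming from III.
\item
  The block $T$ exchanges I and II. The pair coming from I passes over one
  strand of the other pair and under the second. We say that the former pair
  \emph{pierces} and that the latter is \emph{slit}.
\end{itemize}
Let $T_i$ and $S_i$ be the blocks in the copy of $\omega$ above site $i$.
If we follow a pair of strands upwards from the first site, around the closed
braid, we meet the sites and blocks in the following cyclic order:
\begin{equation} \label{eq:Route}
  \begin{aligned}
    &\text{site } 1, \quad \sigma_1^{-2}, \quad T_1 \text{ (piercing)}, \quad
    S_1, \quad S_2, \quad T_1 \text{ (slit)}, \\
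    &\text{site } 2, \quad \sigma_1^{-2}, \quad T_2 \text{ (piercing)}, \quad
    S_2, \quad S_1, \quad T_2 \text{ (slit)}.
  \end{aligned}
\end{equation}
This route covers the whole diagram, and the blocks preserve the order of the
two strands within each pair. Hence $B(p,q)$ is a knot if and only if $p+q$
is odd. It then bounds a M\"obius band with two ribbon singularities, namely
$T_1$ and $T_2$.

The essential feature of \eqref{eq:Route} is that, starting from either site,
we pierce each slit before we travel along it.

\begin{proposition} \label{prop:Coupled}
  The two sites of $B$ are coupled.
\end{proposition}

\begin{proof}
  Consider either of the two pairs in a block $S$, or the piercing pair in a
  block $T$. Each of the other two strands passes over both strands of this
  pair or under both. If the pair is closed off by a cup just before the
  block, we can therefore pull the cup through the block by two Reidemeister
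  moves of type~2. This deletes all four crossings of the block, and the other
  pair now traverses it as two parallel arcs without crossings. Likewise a cup
  can be pulled through any power of $\sigma_1$ by moves of type~1.

  In $B(\infty,q)$ the route \eqref{eq:Route} begins with a cup and ends with
  a cap. We pull the cup along the first line of \eqref{eq:Route}, which
  deletes $\sigma_1^{-2}$, $T_1$, $S_1$ and $S_2$ in turn. When the cup reaches
  the slit of $T_1$, the crossings of this block have already disappeared, so
  it arrives at site~$2$. We continue through $\sigma_1^{q-2}$ and through
  $T_2$, which the cup enters as the piercing pair. No crossings remain, and
  we are left with a single circle. The same argument, starting from the second
  line, applies to $B(p,\infty)$.

  In $B(\infty,\infty)$ each line of \eqref{eq:Route} is a component that
  begins with a cup and ends with a cap. Pulling each cup along its line
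  deletes all crossings and leaves two circles.
\end{proof}


\section{Constructing the refined bracket} \label{sec:Bracket}

We use the Kauffman bracket \cite{Kauffman} with the relation
$\sigma=A\cdot1+A^{-1}e$, the loop value $\delta=-A^2-A^{-2}$, and the
normalization $\bracket{\bigcirc}=1$. An oriented diagram $E$ of writhe $w$
has Jones polynomial $(-A^3)^{-w}\bracket{E}$, where $t=A^{-4}$.

\begin{definition}
  The \emph{refined bracket} $\bracket{D}(s_1,s_2)\in\Q(A)[s_1,s_2]$ of a
  marked diagram $D$ is the Kauffman bracket of the linear combination
  obtained by inserting
  \[
  \tau(s_i) := 1+\frac{s_i-1}{\delta}\,e
  \]
  at site $i$, for $i=1,2$.
\end{definition}

Up to a scalar factor and a change of variable, $\tau(s)$ is the weight of a
crossing on the axis in \cite{EL}.

\begin{proposition} \label{prop:Bracket}
  For every marked diagram $D$ and all $p,q\in\Z$ we have
  \[
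  \bracket{D(p,q)} = A^{p+q}\,\bracket{D}\bigl((-t)^p,(-t)^q\bigr).
  \]
  If the sites are coupled, then $\bracket{D}(s_1,s_2)=c_0+c_{12}\,s_1s_2$
  with $c_0,c_{12}\in\Q(A)$.
\end{proposition}

\begin{proof}
  Since $e/\delta$ is idempotent, we have $\tau(s)\tau(s')=\tau(ss')$. Moreover
  $\sigma=A\,\tau(-t)$, whence $\sigma^p=A^p\,\tau\bigl((-t)^p\bigr)$. This
  proves the first claim.

  The refined bracket has degree at most $1$ in each variable, and the
  coefficient of the monomial $s_1$ is
  \[
  c_1=\delta^{-1}\bracket{D(\infty,0)}-\delta^{-2}\bracket{D(\infty,\infty)} .
  \]
  If the sites are coupled, then by Lemma \ref{lem:Saddle} these two diagrams
  can be oriented with the same writhe $w$. Their brackets are thus $(-A^3)^w$
  and $(-A^3)^w\delta$, and so $c_1=0$. The coefficient of $s_2$ vanishes for
  the same reason.
\end{proof}

\begin{corollary}
  If the sites of $D$ are parallel and coupled, then the Jones polynomial of
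  $D(p,q)$ depends only on $p+q$.
\end{corollary}

\begin{proof}
  This holds for the bracket by Proposition \ref{prop:Bracket}, and the writhe
  of $D(p,q)$ is that of $D$ plus $p+q$.
\end{proof}


\section{Exchanging twists in Khovanov homology} \label{sec:Khovanov}

As in \cite{Watson,GW} we resolve one crossing at each site. Instead of
comparing the two long exact sequences degree by degree, we compare the two
saddle maps themselves, by composing each with a further saddle into the
diagram in which both sites are cut.

\subsection{The complexes} \label{sub:Complexes}

We equip diagrams with a base point away from the sites and the crossings.
The following two theories can be treated at once.

In the \emph{even} theory we use the Frobenius algebra
\[
\Lambda=\Z[h,k][X]/(X^2-hX-k)\cong\Z[h,X]
\]
over $\Z[h,k]$, graded by $\deg X=\deg h=-2$ and $\deg k=-4$; see
\cite{Khovanov,BarNatan,KhovanovFrobenius}. The base point turns the cube of
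resolutions of a diagram $E$ into a complex $\cx{E}$ of free graded
$\Lambda$-modules. Tensoring with $\Lambda/(h,X^2)$ gives the usual
unreduced Khovanov complex, and tensoring with $\Lambda/(h,X)$ gives the
reduced one.

In the \emph{odd} theory we set $\Lambda=\Z$ and let $\cx{E}$ be the reduced
odd complex of Ozsv\'ath, Rasmussen and Szab\'o \cite{ORS}. They show that the
unreduced odd homology is the direct sum of two shifted copies of the reduced
one.

In both theories $\Lambda$ lies in degrees $\le0$ and its part of degree $0$
is $\Z$, so that $\Z$ is a quotient ring of $\Lambda$. We write $[i]$ and
$\{j\}$ for raising the homological degree by $i$ and the quantum degree
by $j$. The complex $\cx{E}$ is taken without normalizing shifts, so it does
not depend on an orientation of $E$. We need three standard properties.
\begin{enumerate}
\item[(A)]
  If $E$ is oriented, then the graded homotopy type over $\Lambda$ of
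  \[
  C(E):=\cx{E}\,[-n_-]\{n_+-2n_-\}
  \]
  is an invariant of the oriented link with its distinguished component.
\item[(B)]
  The crossingless diagrams with one and two circles have the complexes
  $\Lambda$ and $\Lambda\{1\}\oplus\Lambda\{-1\}$, in homological degree $0$.
\item[(C)]
  Choose two crossings of $E$. For $a,b\in\{0,1,*\}$ let $E_{ab}$ be the
  diagram in which they receive the resolutions $a$ and $b$, where $*$ means
  that the crossing is kept. There are saddle maps
  \[
  \cx{E_{00}} \xrightarrow{\;f\;} \cx{E_{10}} \xrightarrow{\;g\;} \cx{E_{11}}
  \qquad\text{and}\qquad
  \cx{E_{00}} \xrightarrow{\;f'\;} \cx{E_{01}} \xrightarrow{\;g'\;} \cx{E_{11}} .
  \]
  They are chain maps of quantum degree $-1$, they satisfy $gf=\pm g'f'$, and
  \begin{align*}
    \cx{E_{*0}}&\cong\cone(f), & \cx{E_{1*}}&\cong\cone(g), \\
    \cx{E_{0*}}&\cong\cone(f'), & \cx{E_{*1}}&\cong\cone(g') .
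  \end{align*}
  In each cone the source keeps its gradings and the target is shifted by
  $[1]\{1\}$. For the crossing $\sigma$, the $0$-resolution is the trivial
  braid and the $1$-resolution is $e$.
\end{enumerate}

In the even theory, (A) follows by applying the invariance theorem for
tangles \cite{BarNatan} to the diagram cut open at its base point. In the odd
theory it follows from the invariance of homology, because the complexes
consist of finitely generated free abelian groups. Property (C) is the
decomposition of the cube of resolutions into four faces. Here we use, in the
odd theory, that an edge assignment of \cite{ORS} restricts to an edge
assignment of the same type on each face.

\subsection{The exchange theorem}

By the preceding discussion, the following statement implies Theorem
\ref{thm:Exchange}.

\begin{theorem} \label{thm:Complex}
  Let $D$ be a marked diagram with parallel, coupled sites. In both theories,
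  and for all $p,q\in\Z$, there is a graded homotopy equivalence over $\Lambda$
  \[
  C\bigl(D(p+1,q)\bigr) \simeq C\bigl(D(p,q+1)\bigr).
  \]
\end{theorem}

\begin{proof}
  Let $E$ be obtained from $D(p,q)$ by adding one further crossing $\sigma$ at
  each site, and apply (C) to these two crossings. Then $E_{*0}$ and $E_{0*}$
  represent the same links as $D(p+1,q)$ and $D(p,q+1)$. Each of them has the
  crossings of $D(p,q)$ and one more positive crossing, so their normalizing
  shifts agree. It therefore suffices to prove $\cone(f)\simeq\cone(f')$.

  A tangle $\sigma^m e$ reduces to $e$ by moves of type~1. Since the sites are
  coupled, $E_{10}$, $E_{01}$, $E_{1*}$ and $E_{*1}$ represent the trivial
  knot, and $E_{11}$ represents the trivial two-component link. By (A) and (B)
  we can fix a homotopy equivalence
  \begin{equation} \label{eq:Unlink}
    \cx{E_{11}} \simeq \Lambda[i]\{j+1\}\oplus\Lambda[i]\{j-1\} .
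  \end{equation}
  The integers $i$ and $j$ are determined by the homology of
  $\cx{E_{11}}\otimes_\Lambda\Z$. Thus $i=n_-$ and $j=2n_--n_+$ for every
  orientation of $E_{11}$. Let
  \[
  \pi\colon\cx{E_{11}}\to\Lambda[i]\{j-1\}
  \]
  be the equivalence \eqref{eq:Unlink} followed by the projection to the
  second summand.

  We claim that $\pi g$ is a homotopy equivalence, of quantum degree $-1$.
  By Lemma \ref{lem:Saddle} we can orient $E_{10}$ and $E_{11}$ with the same
  numbers $n_\pm$. Hence $\cx{E_{10}}\simeq\Lambda[i]\{j\}$, with the same
  $i$ and $j$ as in \eqref{eq:Unlink}. Under these equivalences $g$ becomes a
  map
  \[
  \Lambda\{j\}\to\Lambda\{j+1\}\oplus\Lambda\{j-1\}, \qquad
  1\mapsto(\alpha,m).
  \]
  As $g$ has degree $-1$, the element $\alpha\in\Lambda$ has degree $-2$ and
  $m$ is an integer. The element $\alpha$ vanishes in the quotient $\Z$, so the
  total homology of $\cone(g)\otimes_\Lambda\Z$ is
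  \[
  \Z\;\oplus\;\ker(m\colon\Z\to\Z)\;\oplus\;\coker(m\colon\Z\to\Z).
  \]
  On the other hand $\cone(g)\cong\cx{E_{1*}}$ is the complex of a trivial
  knot, so this group is $\Z$. Hence $m=\pm1$, which proves the claim. The same
  argument, applied to $E_{01}$ and $E_{*1}$ with the same map $\pi$, shows
  that $\pi g'$ is a homotopy equivalence of quantum degree $-1$.

  We now regard $\pi$ as a map to $\Lambda[i]\{j\}$, so that the equivalences
  $\pi g$ and $\pi g'$ preserve both gradings. The homotopy type of a cone is
  unchanged if the map is composed with a homotopy equivalence or multiplied
  by $-1$. Since $gf=\pm g'f'$, we conclude that
  \[
  \cone(f)\simeq\cone(\pi gf)\cong\cone(\pi g'f')\simeq\cone(f') . \qedhere
  \]
\end{proof}


\section{The refined Alexander polynomial} \label{sec:Alexander}

\subsection{The Burau representation in band coordinates}

We let braids act on vectors $(x_1,\dots,x_6)\in\Q(t)^6$, applying the letters
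from left to right. The generators change only the entries $(x_i,x_{i+1})$,
which they replace as follows:
\begin{align*}
  \sigma_i &\colon\quad \bigl((1-t)x_i+tx_{i+1},\;x_i\bigr), \\
  \sigma_i^{-1} &\colon\quad \bigl(x_{i+1},\;t^{-1}x_i+(1-t^{-1})x_{i+1}\bigr).
\end{align*}
Constant vectors are fixed, and the action on the five-dimensional quotient is
the reduced Burau representation $\rho$. Burau's formula
\cite[Theorem 3.11]{Birman} gives the Alexander polynomial of the closure of a
$6$-braid $\beta$:
\begin{equation} \label{eq:Burau}
  \det\bigl(1-\rho(\beta)\bigr) \doteq (1+t+\dots+t^5)\,\Delta(t)
  = (1+t)(1+t^2+t^4)\,\Delta(t).
\end{equation}

We introduce coordinates adapted to the three pairs of strands by
\begin{align*}
  x_1&=u_1+ta, & x_3&=u_2+tb, & x_5&=u_3+tc, \\
  x_2&=u_1-a,  & x_4&=u_2-b,  & x_6&=u_3-c .
\end{align*}
With $v=u_1-u_2$ and $w=u_2-u_3$, the quotient has coordinates $(v,w,a,b,c)$.

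\begin{lemma} \label{lem:Matrix}
  The braid $\sigma_1^p\,\omega$ acts on the column vector $(v,w,a,b,c)$ by
  the matrix $\Omega\bigl((-t)^p\bigr)$, where
  \[
  \Omega(s)=
  \begin{pmatrix}
    1-t^{-1} & t^2  & 0       & 1-t^{-1} & 0   \\
    -t       & -t^2 & 0       & t^2-t    & 0   \\
    1-t      & 0    & 0       & t^2-t+1  & 0   \\
    0        & 0    & 0       & 0        & t^2 \\
    0        & 0    & t^{-3}s & 0        & 0
  \end{pmatrix}.
  \]
\end{lemma}

\begin{proof}
  The generator $\sigma_1$ multiplies $a$ by $-t$ and fixes the other
  coordinates. Hence $\sigma_1^{p-2}$ multiplies $a$ by $t^{-2}s$, where
  $s=(-t)^p$.

  Using $x_1+tx_2=(1+t)u_1$, we find that $T$ replaces $(x_1,x_2,x_3,x_4)$ by
  \[
  \bigl(\,t^2x_3+(1-t^2)u_1,\;\; x_4,\;\; t^{-1}x_1+(1-t^{-1})x_4,\;\;
  t^{-1}x_2+(1-t^{-1})x_4\,\bigr).
  \]
  In the new coordinates $T$ fixes $c$ and acts by
  \begin{align*}
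    v&\mapsto(1-t-t^{-1})\,v+(t^2-t+1-t^{-1})\,b, &
    a&\mapsto(1-t)\,v+(t^2-t+1)\,b, \\
    w&\mapsto w+t^{-1}v-(1-t^{-1})\,b, &
    b&\mapsto t^{-1}a .
  \end{align*}
  Similarly $S$ replaces $(x_3,x_4,x_5,x_6)$ by
  \[
  \bigl(\,t^2x_5+(1-t^2)u_2,\;\; t^2x_6+(1-t^2)u_2,\;\; x_3,\;\; x_4\,\bigr),
  \]
  so it sends $(v,w,a,b,c)$ to $(v+t^2w,\,-t^2w,\,a,\,t^2c,\,b)$. Applying the
  three maps in this order yields $\Omega(s)$.
\end{proof}

\subsection{A computational lemma}

\begin{lemma} \label{lem:Determinants}
  With $G=t^{-2}(1+t)(t-1)^3$ we have
  \begin{align*}
    \det\bigl(1-\Omega(s)\bigr) &= t^{-1}(1+t^2+t^4)\,(1-s), \\
    \det\bigl(1+\Omega(s)\bigr) &= t\,\bigl(1+s+G\,(1-s)\bigr).
  \end{align*}
\end{lemma}

\begin{proof}
  Expansion along the last two rows gives
  $\det(\lambda-\Omega(s))=\lambda^3P(\lambda)-s\,Q(\lambda)$. Here
  \[
  P(\lambda)=\lambda^2+(t^2-1+t^{-1})\,\lambda+(t^3-t^2+t)
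  \]
  is the characteristic polynomial of the upper left $2\times2$ block, and
  \begin{align*}
    Q(\lambda) &= t^{-1}\det
    \begin{pmatrix}
      \lambda-1+t^{-1} & -t^2        & t^{-1}-1 \\
      t                & \lambda+t^2 & t-t^2    \\
      1-t              & 0           & t^2-t+1
    \end{pmatrix} \\
    &= (t-1+t^{-1})\,P(\lambda)-(t-2+t^{-1})(t^{-1}\lambda+t+t^3) \\
    &= (t-1+t^{-1})\,\lambda^2+(t^3-t^2+1)\,\lambda+t^2 .
  \end{align*}
  Since $tG=t^3-2t^2+2-t^{-1}$, we obtain
  \[
  P(1)=Q(1)=t^3+t+t^{-1}, \qquad P(-1)=t+tG, \qquad Q(-1)=t-tG .
  \]
  The two determinants are $P(1)-s\,Q(1)$ and $P(-1)+s\,Q(-1)$, respectively.
\end{proof}

\subsection{Separating the two variables}

Treating $s_1$ and $s_2$ as independent variables now spares us any further
matrix calculation.

\begin{proof}[Proof of Theorem \ref{thm:Alexander}]
  Consider
  \[
  F(s_1,s_2):=\det\bigl(1-\Omega(s_2)\,\Omega(s_1)\bigr)\in\Q(t)[s_1,s_2].
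  \]
  This polynomial is symmetric, because $\det(1-MN)=\det(1-NM)$. It has degree
  at most $1$ in $s_1$, because $s_1$ occurs in only one column of the product.
  Hence $F$ is a linear combination of $1$, $s_1+s_2$ and $s_1s_2$, and so it
  is determined by its restriction to $s_1=s_2$. By Lemma
  \ref{lem:Determinants},
  \begin{align*}
    F(s,s)&=\det\bigl(1-\Omega(s)\bigr)\det\bigl(1+\Omega(s)\bigr) \\
    &=(1+t^2+t^4)\bigl(1-s^2+G\,(1-s)^2\bigr).
  \end{align*}
  It follows that
  \[
  F(s_1,s_2)=(1+t^2+t^4)\bigl(1-s_1s_2+G\,(1-s_1)(1-s_2)\bigr).
  \]
  By Lemma \ref{lem:Matrix} and Equation \eqref{eq:Burau}, it remains to
  substitute $s_1=(-t)^p$ and $s_2=(-t)^q$ and to divide by
  $(1+t)(1+t^2+t^4)$.
\end{proof}


\section{Examples and applications} \label{sec:Applications}

We now prove Theorem \ref{thm:Main} for $K_n=B(n+1,-n)$. Here $p+q=1$, so
$K_n$ is a knot (\sref{sub:Band}). Assertion (1) follows from Proposition
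\ref{prop:Coupled} and Theorem \ref{thm:Exchange}. The remaining assertions
are the subject of the next three propositions.

\subsection{Genus}

\begin{proposition}
  The Alexander polynomial of $K_n$ is $\Delta_n$. For $n\ge1$ we have
  $n+2\le g(K_n)\le n+6$.
\end{proposition}

\begin{proof}
  We have $s_1s_2=-t$, so the first summand in Theorem \ref{thm:Alexander}
  equals $1$ and we obtain $\Delta_n$. For $n\ge1$ its extreme terms are
  $\pm t^{n+2}$ and $\pm t^{-n-2}$. Together with $\Delta_n(1)=1$ this shows
  that $\Delta_n$ carries the usual symmetric normalization. Since the span of
  the Alexander polynomial is at most $2g$, we get $g(K_n)\ge n+2$.

  For $n\ge1$ the word $\sigma_1^{n-1}\,TS\,\sigma_1^{-n-2}\,TS$ has $2n+17$
  letters. Its closure has six Seifert circles, so Seifert's algorithm yields
  a surface of genus $(2n+17-6+1)/2=n+6$.
\end{proof}

\subsection{Concordance}

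Let $\theta$ be a Seifert matrix of size $2r$ for a knot $K$. For a unit
complex number $z\ne1$, the hermitian matrix
$M(z)=(1-z)\theta+(1-\bar z)\theta^{\mathsf T}$ satisfies
\begin{equation} \label{eq:Hermitian}
  \det M(z)=(-1)^r\,|1-z|^{2r}\,\Delta_K(z).
\end{equation}
Its signature is the Levine--Tristram signature of $K$. Let $J_K(z)$ be the
jump of this function at $z$, that is, the difference of its two one-sided
limits. By \eqref{eq:Hermitian} the function $J_K$ is supported on the zeros
of $\Delta_K$. The map $K\mapsto J_K$ is a homomorphism on the topological
concordance group; see \cite{Levine,Tristram} and the survey
\cite{Livingston}.

\begin{proposition}
  Every knot topologically concordant to $K_n$ has genus at least
  $N=\lfloor(2n+1)/3\rfloor$. The knots $K_n$ generate a subgroup of infinite
  rank in the topological concordance group.
\end{proposition}

\begin{proof}
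  Put $z=-e^{i\varphi}$ and $\gamma=\cos(\varphi/2)$. Then
  \begin{align*}
    z^{-2}(z-1)^3 &= -8\gamma^3\,e^{-i\varphi/2}, \\
    \bigl(1-e^{i(n+1)\varphi}\bigr)\bigl(1-e^{-in\varphi}\bigr)
    &= 2e^{i\varphi/2}\Bigl(\gamma-\cos\tfrac{(2n+1)\varphi}{2}\Bigr).
  \end{align*}
  At the points $\varphi_j=2\pi j/(2n+1)$ with $0\le j\le N$ we thus find
  \[
  \Delta_n(z)=1+16\gamma^3\bigl((-1)^j-\gamma\bigr).
  \]
  Here $0\le\varphi_j\le2\pi/3$, so that $\frac12\le\gamma\le1$. The value is
  therefore at least $1$ for even $j$, and at most $-2$ for odd $j$.

  By \eqref{eq:Hermitian} the number of negative eigenvalues of $M(z)$ changes
  parity between $\varphi_{j-1}$ and $\varphi_j$, so the signature jumps in
  each of these $N$ open intervals. The same holds for the complex conjugate
  intervals. Hence the support of $J_{K_n}$ has at least $2N$ elements.

  If $K$ is topologically concordant to $K_n$, then $J_K=J_{K_n}$. Thus
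  $\Delta_K$ has at least $2N$ distinct zeros on the unit circle, and
  $g(K)\ge N$. If the $K_n$ generated a subgroup of finite rank, then all
  $J_{K_n}$ would be rational linear combinations of finitely many of them.
  Their supports would lie in one finite set, which contradicts $N\to\infty$.
\end{proof}

\subsection{Primeness}

\begin{proposition}
  Each knot $K_n$ is prime.
\end{proposition}

\begin{proof}
  For $n\ge1$ the knot $K_n$ is non-trivial because $\Delta_n\ne1$. The knot
  $K_0$ has the same Khovanov homology as $K_1$, so it is non-trivial because
  Khovanov homology detects the unknot \cite{KM}.

  Since $\Delta_n(-1)=1$, the double branched cover $\Sigma(K_n)$ is an
  integral homology sphere. The knot $K_n$ arises from the trivial knot
  $B(\infty,-n)$ by replacing one rational tangle by another. Hence
  $\Sigma(K_n)$ is obtained by Dehn surgery on a knot in the $3$-sphere
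  \cite{Montesinos}. Gordon and Luecke \cite{GL} proved that a homology sphere
  obtained in this way is irreducible. If $K_n=L\cs L'$, then
  $\Sigma(K_n)=\Sigma(L)\cs\Sigma(L')$, so one of the two covers is the
  $3$-sphere. The corresponding knot is trivial by Waldhausen's theorem
  \cite{Waldhausen}.
\end{proof}

This completes the proof of Theorem \ref{thm:Main}.

\subsection{Ribbon knots}

We finally return to the class of knots studied in \cite{EL}. Let $K^*$ denote
the mirror image of $K$ with reversed orientation. Then $K\cs K^*$ is a
symmetric union without crossings on the axis, and in particular a ribbon knot.

\begin{corollary} \label{cor:Ribbon}
  The knots $K_m\cs K_n^*$, where $m,n\ge0$, all have the same even Khovanov
  homology. This family contains symmetric unions of arbitrarily large genus,
  and it generates a subgroup of infinite rank in the topological concordance
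  group.
\end{corollary}

\begin{proof}
  The mirror image of $B$ also has parallel, coupled sites. By Theorem
  \ref{thm:Complex}, the even complexes $C(K_m)$ and $C(K_n^*)$ are therefore
  independent of $m$ and $n$, up to homotopy equivalence over $\Lambda$. If a
  connected sum is formed at the base points, its complex is the tensor product
  over $\Lambda$ of the two complexes, as one sees on each resolution. This
  proves the first claim.

  For $n\ge1$ the symmetric union $K_n\cs K_n^*$ has genus $2g(K_n)\ge2n+4$.
  Since $K_0$ is topologically slice, $K_m\cs K_0^*$ is topologically
  concordant to $K_m$, and the last claim follows from Theorem
  \ref{thm:Main}(4).
\end{proof}


\end{document}
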